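\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gbg}{\mbox{\rm GBG-rank}}

\begin{document}

\title[The GBG-rank of $t$-cores]{The GBG-rank of $t$-cores.\\ Sign changes and $4$-cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s,t>1$ be coprime, let $p$ be the least prime factor of $s$, and let $\omega=e^{2\pi\sqrt{-1}/s}$. The GBG-rank mod $s$ of a partition is the sum of $\omega^{j-i}$ over its cells $(i,j)$. Berkovich and Garvan proved that on $t$-cores it takes at most
\[
\frac1{s+t}\binom{s+t}{t}
\]
values, and that the bound is attained exactly when $s$ is prime or $t<2p$. We give a short proof, in which both alternatives come from one count of sign changes around a regular $s$-gon. We also derive their eta-products for $4$-cores from the triple product identity by linear changes of variables.
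\end{abstract}
\maketitle

\section{Introduction}

We write a partition as $\lambda=(\lambda_1,\lambda_2,\ldots)$, where $\lambda_1\ge\lambda_2\ge\cdots$ are nonnegative integers with finite sum $|\lambda|$. Its diagram consists of the cells $(i,j)$ with $1\le j\le\lambda_i$. If no rim hook of length $t$ can be removed from the diagram, then $\lambda$ is a $t$-core \cite{JK}. Let $r_k(\lambda,s)$ count the cells with $j-i\equiv k\pmod s$, and put
\[
n_k(\lambda,s)=r_k(\lambda,s)-r_{k+1}(\lambda,s).
\]
Throughout, $s,t>1$ are coprime integers, $p$ is the least prime factor of $s$, and $\omega=e^{2\pi\sqrt{-1}/s}$.

In \cite{BG1}, Berkovich and Garvan introduced the statistic
\[
\gbg(\lambda,s)=\sum_{k=0}^{s-1}r_k(\lambda,s)\,\omega^k.
\]
Let $\nu(s,t)$ be the number of its values on $t$-cores. The main results of their paper \cite{BG2} are the next three theorems, and our purpose is to prove them more simply.

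\begin{theorem}\label{t1}
Every $t$-core $\lambda$ satisfies
\[
\gbg(\lambda,s)=
\frac{\sum_{i=0}^{t-1}\omega^{i+1}\bigl(\omega^{t\,n_i(\lambda,t)}-1\bigr)}{(1-\omega)(1-\omega^t)}.
\]
\end{theorem}

\begin{theorem}\label{t2}
We have
\begin{equation}\label{bound}
\nu(s,t)\le\frac1{s+t}\binom{s+t}{t}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Equality holds in \eqref{bound} if and only if $\min(s,t)<2p$.
\end{theorem}

Since $s<2p$ just says that $s$ is prime, this is the condition of \cite{BG2}: either $s$ is prime, or $s$ is composite and $t<2p$.

The proof of Theorem \ref{t1} in \cite{BG2} cuts the diagram along its diagonal, and uses results of \cite{GKS} on Durfee squares and conjugation. Here we sum along the rows. For Theorem \ref{t3}, the proof in \cite{BG2} has six cases: one for prime $s$, one for composite $s$ that uses Newton's identities and a reciprocity for elementary symmetric polynomials, and four families of examples. We need one argument in each direction, and no symmetric polynomials.

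By an \emph{arc} of a proper subset of $\Z/s\Z$ we mean a maximal run of cyclically consecutive residues in that subset. The number $2p$ is explained by the following

\begin{lemma}\label{l1}
Let $f:\Z/s\Z\to\Z$ be a function, not identically zero, such that
\[
\sum_j f(j)=\sum_j f(j)\,\omega^j=0.
\]
Then each of the sets $\{f>0\}$ and $\{f<0\}$ has at least $p$ arcs.
\end{lemma}

This lemma combines Galois conjugation, used as in \cite{BG2}, with a discrete form of the classical Sturm--Hurwitz theorem on sign changes (see \cite{K} for the continuous form). We prove it in full. Theorems \ref{t1}--\ref{t3} then rest on two textbook facts, both already used in some form in \cite{BG2}: the description of $t$-cores by beta-sets, and the irreducibility of cyclotomic polynomials.

Section 2 contains the proofs of Theorems \ref{t1} and \ref{t2}, and Section 3 those of Lemma \ref{l1} and Theorem \ref{t3}. In Section 4, which is not needed for these theorems, we give a short derivation of the eta-products for $4$-cores found in \cite{BG2}. We close with remarks on related work.

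\section{Beta-sets and the GBG-rank}

The beta-set of $\lambda$ is
\[
B(\lambda)=\{\lambda_k-k+1:k\ge1\}.
\]
Thus a set of integers $b_1>b_2>\cdots$ is a beta-set precisely when $b_k=1-k$ for all large $k$. Equivalently, it arises from $\Z_{\le0}$ by exchanging finitely many elements for equally many others. The partition $\lambda$ is a $t$-core if and only if $B(\lambda)$ is closed under subtraction of $t$ \cite[\S2.7]{JK}, that is,
\[
B(\lambda)=\bigcup_{i=1}^t\{a_i-t,\ a_i-2t,\ a_i-3t,\ \ldots\}
\]
for some integers $a_i\equiv i\pmod t$. Compared with $\Z_{\le0}$, such a union has a net gain of $(a_i-i)/t$ elements in the class of $i$. So $t$-cores correspond bijectively to the vectors $(a_1,\ldots,a_t)\in\Z^t$ with
\begin{equation}\label{vec}
a_i\equiv i\pmod t,\qquad a_1+\cdots+a_t=T:=\frac{t(t+1)}2.
\end{equation}

Let $C_\lambda(x)$ be the sum of $x^{j-i}$ over the cells of $\lambda$, so that $\gbg(\lambda,s)=C_\lambda(\omega)$. Row $k$ contributes $x^{\lambda_k-k+1}-x^{1-k}$ to $(x-1)C_\lambda(x)$. Hence, for a $t$-core and $|x|>1$,
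\begin{equation}\label{key}
(x-1)C_\lambda(x)=\sum_{b\in B(\lambda)}x^b-\sum_{b\le0}x^b
=\sum_{i=1}^t\frac{x^{a_i}-x^i}{x^t-1}.
\end{equation}
The two outer expressions are therefore equal as Laurent polynomials.

\begin{proof}[Proof of Theorem \ref{t1}]
Add the coefficients of the powers $x^b$ with $b\equiv i\pmod t$ in \eqref{key}. This gives $n_{i-1}(\lambda,t)=(a_i-i)/t$. Now set $x=\omega$ in \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $M$ be the set of $t$-element multisets in $\Z/s\Z$ with sum $T$ mod $s$. For $J\in M$ put $\sigma(J)=\sum_{j\in J}\omega^j$. Reducing $a_1,\ldots,a_t$ mod $s$ attaches a multiset $J(\lambda)\in M$ to each $t$-core $\lambda$. By \eqref{key}, two $t$-cores have the same GBG-rank if and only if their multisets have the same value of $\sigma$.

Every $\{j_1,\ldots,j_t\}\in M$ comes from a $t$-core. Indeed, choose $a_i\equiv j_i\pmod s$ with $a_i\equiv i\pmod t$. Then $\sum a_i\equiv T\pmod{st}$, and changing $a_1$ by a multiple of $st$ gives \eqref{vec}. Consequently
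\begin{equation}\label{nu}
\nu(s,t)=|\sigma(M)|\le|M|.
\end{equation}
We count $M$ as in \cite{BG2}. Adding $1$ to all elements of a $t$-element multiset raises its sum by $t$, which generates $\Z/s\Z$. So all $s$ sums occur equally often, and
\[
|M|=\frac1s\binom{s+t-1}{t}=\frac1{s+t}\binom{s+t}{t}.\qedhere
\]
\end{proof}

\section{Sign changes and the case of equality}

\begin{proof}[Proof of Lemma \ref{l1}]
If $0<|k|<p$, then $k$ is prime to $s$, so $\omega^k$ is conjugate to $\omega$ over $\Q$. Together with $\sum f(j)=0$, this gives
\begin{equation}\label{gap}
\sum_j f(j)\,\omega^{jk}=0\qquad\text{for }|k|<p.
\end{equation}
The set $\{f>0\}$ is nonempty and proper. Let it have $m$ arcs, and place each residue $j$ at the point $\omega^j$ of the unit circle. Cut each arc off from all the remaining points by a chord. The equation of the chord is a real affine function $c+\gamma z+\bar\gamma\bar z$, which we take to be negative on that arc and positive at the remaining points.

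Let $P(z)$ be the product of these $m$ functions. Then $P(\omega^j)$ is negative where $f(j)>0$ and positive elsewhere, so
\[
\sum_j f(j)P(\omega^j)<0.
\]
On the unit circle, $P$ is a linear combination of the powers $z^k$ with $|k|\le m$. By \eqref{gap}, we must have $m\ge p$. The same reasoning applies to $-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{nu}, we must show that $\sigma$ fails to be injective on $M$ if and only if $s\ge2p$ and $t\ge2p$.

Suppose that $J(\lambda)\ne J(\lambda')$ have the same value of $\sigma$, and let $\mu(j)$, $\mu'(j)$ be the multiplicities of $j$ in these multisets. By \eqref{key},
\begin{equation}\label{F}
F(x):=(x^t-1)\bigl(C_\lambda(x)-C_{\lambda'}(x)\bigr)
=\sum_{i=1}^t\frac{x^{a_i}-x^{a_i'}}{x-1}.
\end{equation}
The first expression vanishes at $1$, and the second at $\omega$. Let $f(j)$ be the sum of the coefficients of $F$ at exponents congruent to $j$ mod $s$. Multiplying \eqref{F} by $x-1$, we find that
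\begin{equation}\label{drop}
f(j-1)-f(j)=\mu(j)-\mu'(j)\le\mu(j).
\end{equation}
In particular $f\ne0$, and Lemma \ref{l1} provides $p$ positive and $p$ negative arcs. They are disjoint, so $s\ge2p$.

Now go once around the circle. The function $f$ drops through the level $\frac12$ on leaving each positive arc, and through the level $-\frac12$ on entering each negative arc. A drop of size $d$ between integers passes exactly $d$ of the levels $\frac12+\Z$, so the drops of $f$ total at least $2p$. By \eqref{drop} they total at most $\sum\mu(j)=t$. Hence $t\ge2p$.

Conversely, let $s,t\ge2p$. Then $t>2p$, because $p\nmid t$. Let $H$ be the subgroup of order $p$ in $\Z/s\Z$, and form the multiset unions
\begin{equation}\label{ex}
J=H\uplus H\uplus K,\qquad J'=(H-1)\uplus(H+1)\uplus K,
\end{equation}
where the $t-2p$ elements of $K$ are chosen so that $J\in M$. The two multisets have the same sum, so $J'\in M$. They differ, because $s>p$ implies $\pm1\notin H$. Finally, $\sum\omega^j$ vanishes over every coset of $H$, so $\sigma(J)=\sigma(J')$.
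\end{proof}

For instance, when $s=4$ and $t=5$ we get $J=\{0,0,2,2,3\}$ and $J'=\{1,1,3,3,3\}$. Both have $\sigma=\omega^3$.

\section{$4$-cores with a given GBG-rank mod $3$}

Take $s=3$ and $t=4$. Let $g_c$ be the sum of $q^{|\lambda|}$ over the $4$-cores with GBG-rank $c$, and write $E_k=\prod_{j\ge1}(1-q^{kj})$. We shall see that $c$ takes five values, and that
\begin{align}
g_{-1}&=q^5\frac{E_{36}^4}{E_9},&
g_{-\omega}=g_{-\omega^2}&=q^2\frac{E_9^2E_{12}E_{36}}{E_3},\label{ga}\\
g_0&=\frac{E_6^6E_{18}^2}{E_3^3E_{12}E_{36}},&
g_1&=q\frac{E_9^2E_{12}^4}{E_3E_6E_{18}}.\label{gb}
\end{align}
In \cite{BG2} these identities are obtained from a table of $27$ vectors, functional equations in an auxiliary variable, and a three-term theta relation. We use only Jacobi's triple product identity \cite[Ch.~16, Entry~19]{B},
\[
\sum_{k\in\Z}a^{k(k+1)/2}b^{k(k-1)/2}
=\prod_{j\ge0}\bigl(1+a(ab)^j\bigr)\bigl(1+b(ab)^j\bigr)\bigl(1-(ab)^{j+1}\bigr),
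\]
through its special cases $\sum_k(-1)^kq^{6k^2+2k}=E_4$ and
\begin{align*}
\varphi(q)&:=\sum_k q^{k^2}=\frac{E_2^5}{E_1^2E_4^2},&
\theta(q)&:=\sum_k(-1)^kq^{3k^2+2k}=\frac{E_1E_6^2}{E_2E_3},\\
\psi(q)&:=\sum_k q^{2k^2+k}=\frac{E_2^2}{E_1},&
\alpha(q)&:=\sum_k q^{3k(3k+1)/2}=\frac{E_6E_9^2}{E_3E_{18}}.
\end{align*}

The vectors \eqref{vec} correspond bijectively to the integer triples $u\equiv v\equiv w\equiv1\pmod4$ by
\[
\{a_1,a_3\}=\Bigl\{\frac{5-u}2\pm v\Bigr\},\qquad
\{a_2,a_4\}=\Bigl\{\frac{5+u}2\pm w\Bigr\}.
\]
The congruences fix the signs of $v,w$ in one direction, and the order within each pair in the other. Multiply \eqref{key} by $x^4-1$, put $x=e^h$, and compare coefficients of $h^2$. The result is
\[
8|\lambda|=\sum_{i=1}^4(a_i^2-i^2)=(u^2-1)+2(v^2-1)+2(w^2-1).
\]
Next put $x=\omega$ in \eqref{key}. Since $(\omega-1)^2=-3\omega$ and $(5\mp u)/2\equiv1\pm u\pmod3$, we obtain
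\[
3\,\gbg(\lambda,3)=1-\omega^u(\omega^v+\omega^{-v})-\omega^{-u}(\omega^w+\omega^{-w}).
\]
So the GBG-rank is as follows.
\[
\begin{array}{c|cccc}
 &3\mid v,\ 3\mid w&3\mid v,\ 3\nmid w&3\nmid v,\ 3\mid w&3\nmid v,\ 3\nmid w\\ \hline
3\mid u&-1&0&0&1\\
3\nmid u&1&-\omega^u&-\omega^{-u}&0
\end{array}
\]
Among the integers $u\equiv1\pmod 4$, those prime to $3$ are, up to sign, the numbers $6k+1$. The others are the numbers $-3(4k+1)$. The sums of $q^{(u^2-1)/8}$ over these two classes are $\alpha(q)$ and $\beta(q):=q\psi(q^9)$. With $\alpha_i=\alpha(q^i)$ and $\beta_i=\beta(q^i)$, the table gives
\begin{align*}
g_{-1}&=\beta_1\beta_2^2,&
g_{-\omega}=g_{-\omega^2}&=\alpha_1\alpha_2\beta_2,\\
g_0&=\alpha_2(\alpha_1\alpha_2+2\beta_1\beta_2),&
g_1&=\beta_1\alpha_2^2+\alpha_1\beta_2^2.
\end{align*}
On inserting the products, the first line becomes \eqref{ga}.

For $g_0$, observe that $2(\alpha_1\alpha_2+2\beta_1\beta_2)$ is the sum of $q^{(u^2+2v^2-3)/8}$ over all pairs of odd integers with $u\equiv v\pmod3$. These pairs are $(u,v)=(k+4l,k-2l)$, with $k$ odd and $l\in\Z$. Since $u^2+2v^2=3k^2+24l^2$, the sum equals $2\psi(q^3)\varphi(q^3)$. Thus $g_0=\alpha_2\psi(q^3)\varphi(q^3)$, which is the product in \eqref{gb}.

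For $g_1$, write $(m,n)\in\Z^2$ as $(k+l,k-l)$ or $(k+l-1,k-l)$, according to the parity of $m+n$. This gives
\begin{equation}\label{split}
\theta(q)\varphi(q^3)=\sum_{m,n}(-1)^mq^{3m^2+2m+3n^2}=E_4^2-q\,\theta(q^2)^2.
\end{equation}
Put $R=qE_9^2E_{12}^2/(E_3E_6E_{18})$. The product formulas show that
\begin{align*}
\beta_1\alpha_2^2&=q\frac{E_{12}^2E_{18}^6}{E_6^2E_9E_{36}^2}=R\,\theta(q^3)\varphi(q^9),\\
\alpha_1\beta_2^2&=q^4\frac{E_6E_9^2E_{36}^4}{E_3E_{18}^3}=R\,q^3\theta(q^6)^2.
\end{align*}
By \eqref{split} with $q^3$ in place of $q$, their sum is $RE_{12}^2$. This proves \eqref{gb}.

\section{Concluding Remarks}

The vectors \eqref{vec} are a rescaling of the coordinates of Garvan, Kim and Stanton \cite{GKS}. Their residues mod $s$ are used by Fayers \cite{F} and Wang \cite{W} to study the $s$-core of a $t$-core. Berkovich and Garvan noted that Theorem \ref{t2} also follows from Olsson's theorem \cite{O} that the $s$-core of a $t$-core is a $t$-core, together with Anderson's enumeration \cite{A} of simultaneous cores. That route does not decide when equality holds. The translation argument that counts $M$ reappears in Johnson's proof \cite{J} of Anderson's theorem.

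In Section 3, the passage to the conjugates $\omega^k$ with $k<p$ comes from the proof of \cite[Lemma~1.4]{BG2}, for which its authors acknowledge a contribution of Lenstra. The pair \eqref{ex} is a translate of their general example. Writing it with cosets makes their separate examples for $s=4,6,9$ unnecessary. Testing a function against a trigonometric polynomial with matching signs is a classical proof of the Sturm--Hurwitz theorem, and related arguments for polygons appear in \cite{OT}. The step that we have not seen elsewhere is to apply it to the quotient \eqref{F}, where integrality turns the sign changes into a lower bound for $t$ as well as for $s$.

This step applies to any two $t$-element multisets in $\Z/s\Z$ with equal sums and equal values of $\sum\omega^j$. Lift them to integer vectors with $\sum a_i=\sum a_i'$, and define $F$ by the right side of \eqref{F}, so that $F(1)=\sum(a_i-a_i')=0$. Taking $K$ arbitrary in \eqref{ex} for the converse, we recover \cite[Lemma~1.4]{BG2} for all $s,t>1$, coprime or not: every multiset of $t$ roots of $z^s=1$ is determined by its sum and its product if and only if $\min(s,t)<2p$.

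Finally, the relation between $4$-cores of $n$ and the equation $8n+5=u^2+2v^2+2w^2$ is known; see Ono and Sze \cite{OS} and Baruah and Nath \cite{BN}. Identity \eqref{split} is an instance of Ramanujan's formula for a product of two theta functions \cite[Ch.~16, Entry~29]{B}. As pointed out in \cite{BG2}, the sum of the five identities in \eqref{ga} and \eqref{gb} is equivalent to earlier results of Hirschhorn and Sellers, whose work on $4$-cores is in \cite{HS1,HS2}.

\end{document}
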